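\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathrm E}\def\P{\mathrm P}
\def\i{\mathrm i}\def\d{\mathrm d}\def\e{\mathrm e}\def\1{\mathbf 1}
\def\X{\mathfrak X}\def\M{\mathcal M}\def\Y{\mathcal Y}\def\B{\mathcal B}
\def\m{\mathfrak m}\def\osc{\mathrm{osc}}\def\noi{\noindent}

\begin{document}

\title{Aggregation of autoregressive random fields\\ with infinitely divisible innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Philippe, Puplinskait\.e and Surgailis found four limit behaviors for partial sums of aggregated AR(1) processes with infinitely divisible noise, and posed the extension to random fields as an open problem. We solve it in every dimension and for rectangles whose sides grow at arbitrary power rates. The autoregression may be driven by any genuinely $d$-dimensional random walk with finite variance, and the noise may have infinite variance. The normalization and the limit are read off from the maximum of an explicit piecewise linear function, boundary cases included. We find a critical dimension, above which all finite variance noises give Gaussian limits, and scaling transitions at which the stability index changes. The convergence is functional whenever the limit is continuous. Finally, we obtain the limits when the number of aggregated fields is finite and grows as an arbitrary power of the size of the rectangle.
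\end{abstract}

\section{Introduction}

Let $p$ be a probability distribution on $\Z^d$. Consider $N$ independent autoregressive fields
\begin{equation}\label{AR}
X_i^{(N)}(t)=a_i\sum_{u\in\Z^d}p(u)X_i^{(N)}(t-u)+\varepsilon_i^{(N)}(t),\qquad t\in\Z^d,\quad i=1,\dots,N.
\end{equation}
The coefficients $a_i$ are copies of a r.v. $a\in[0,1)$ with law $\Phi$. The innovations are i.i.d. and independent of the coefficients, and the sum of $N$ of them tends in law to an infinitely divisible (ID) r.v. $W$ with log-characteristic function $V$. Under the conditions of Sec.~2, the sum $\X_N:=\sum_{i=1}^NX_i^{(N)}$ tends to the aggregated field
\begin{equation}\label{mix}
\X(t):=\sum_{s\in\Z^d}\int_{[0,1)}g(t-s,a)M_s(\d a),\qquad g(t,a):=\sum_{k\ge0}a^k\P(Y_k=t).
\end{equation}
Here $\{Y_k\}$ is the random walk with step law $p$ and $Y_0=0$. The $M_s$ are independent ID random measures with $\log\E\e^{\i\theta M_s(\B)}=\Phi(\B)V(\theta)$.

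The case $d=1$, $p(1)=1$ is the scheme of Philippe et al.~(2014), which goes back to Robinson (1978) and Granger (1980) for Gaussian $W$. Suppose that $\E W^2<\infty$ and that the mixing density behaves like $(1-a)^\beta$, $\beta>0$, at the unit root. Theorem~3.1 of Philippe et al.~(2014) gives four limits of the partial sums of $\X$: fractional Brownian motion, a stable process with dependent increments, a $(1+\beta)$-stable L\'evy process, and Brownian motion. Which one occurs depends on $\beta$ and on the small jumps of $W$. In their introduction these authors ask for a version of this theorem for the random fields of Lavancier (2011) and Puplinskait\.e and Surgailis (2016).

In one dimension the theorem was carried over to superpositions of Ornstein--Uhlenbeck processes by Grahovac et al.~(2019, 2020), and to general causal mixed moving averages by Grahovac and Miki\'c (2026). Donhauzer et al.~(2025) found four limit scenarios for a related isotropic model on $\R^d$. For the field (\ref{mix}) itself, Lavancier (2011) studied Gaussian $W$. Puplinskait\.e and Surgailis (2016) obtained the anisotropic limits for stable $W$ and two nearest-neighbor walks on $\Z^2$. A stable $W$ looks the same at all scales, so the competition between small and large jumps, which is the subject of the one-dimensional theorem, does not arise there.

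The present paper treats non-stable $W$. We sum $\X$ over rectangles with sides $\lambda^{\gamma_1},\dots,\lambda^{\gamma_d}$, where the $\gamma_i>0$ are arbitrary. The coefficients with $1-a\approx\lambda^{-x}$ contribute a fluctuation of order $\lambda^{H(x)}$, where $H$ is the piecewise linear function (\ref{H}). Our main result, Theorem~\ref{sums}, says that the limit is a sum of independent fields attached to the maximum points of $H$. A logarithmic factor appears when the maximum is attained on an interval.

Let $m^Q$ be the order of the volume over which the walk spreads in $m$ steps. For walks with finite variance, $Q=d/2$ without drift and $Q=(d+1)/2$ with drift. For $\E W^2<\infty$ and $\beta<1$ there are three regions:
\begin{description}
\item[\rm (a)] $Q<1+\beta$. The limit may depend on the small jumps of $W$. Besides the analogues of the one-dimensional limits, there are stable limits with new indices and intermediate ID limits.
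\item[\rm (b)] $Q=1+\beta$. For rectangles matched to the walk, the limit is driven by $W$ itself, and is not stable unless $W$ is Gaussian.
\item[\rm (c)] $Q>1+\beta$. The limit is Gaussian for every $W$ and all $\gamma_i$.
\end{description}
The AR(1) model with $\beta>0$ has $Q=1$ and always lies in (a). For this model we recover all of Theorem~3.1 of Philippe et al.~(2014), together with its boundary cases. We also get the functional central limit theorem for all $\beta\ge1$ under a second moment, where they need $\beta>2$ and a fourth moment.

Sec.~4 replaces $\X$ by $\X_N$, with $N$ growing as a power of $\lambda$. The effect is to restrict $H$ to a bounded interval. Such joint limits are known for AR(1) processes with innovations attracted to a stable law, see Pilipauskait\.e and Surgailis (2014) and Pilipauskait\.e et al.~(2020).

Several features of our limits have precedents in other models. Intermediate Poisson limits and double scaling transitions occur for random grains (Kaj et al., 2007; Pilipauskait\.e and Surgailis, 2016). Scaling diagrams for $d\ge3$ appear in Bierm\'e et al.~(2017) and Surgailis (2019), and oblique dependence axes in Pilipauskait\.e and Surgailis (2021). Like Philippe et al.~(2014), we work with log-characteristic functions. We avoid pointwise asymptotics of $g$ by splitting it according to the length of the walk. The pieces are handled by Fourier smoothing, in the manner of Esseen (1968) and Stone (1967).

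We do not treat $\E|W|=\infty$, slowly varying factors in the assumptions, or functional convergence to discontinuous limits.

The letters $c,C$ denote positive constants, not always the same. We write $\asymp$ for two-sided bounds up to such constants. The floor $[\cdot]$ and the ceiling $\lceil\cdot\rceil$ act coordinatewise.

\section{Existence of the limiting aggregated field}

The following assumptions are in force throughout. Put $\hat p(\xi):=\E\e^{\i\xi\cdot Y_1}$.

\medskip\noi{\bf (A1)} There are an invertible matrix $B$ and $q_1,\dots,q_d>0$ such that, with $m^q:={\rm diag}(m^{q_1},\dots,m^{q_d})$ and $B_m:=Bm^q$,
\[
m\big(1-\hat p(B_m^{-\top}\xi)\big)\to\eta(\xi)\quad(m\to\infty)
\]
locally uniformly, and $\eta(\xi)\ne0$ for $\xi\ne0$. We set $Q:=q_1+\dots+q_d$.

\medskip\noi{\bf (A2)} $\Phi([1-z,1))\sim\phi_1z^{1+\beta}/(1+\beta)$ as $z\to0$, for some $\phi_1>0$ and $\beta>-1$.

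\medskip\noi{\bf (A3)} $W$ is centered, so that $V(\theta)=-\sigma^2\theta^2/2+\int(\e^{\i\theta y}-1-\i\theta y)\pi(\d y)$. For some $\kappa,\alpha\in(1,2]$ there exist finite limits
\[
V^0(\theta):=\lim_{r\to0}r^{-\kappa}V(r\theta)\not\equiv0,\qquad V^\infty(\theta):=\lim_{r\to\infty}r^{-\alpha}V(r\theta).
\]

Under (A1), $B_m^{-1}Y_{[mt]}$ tends in law to $\Y(t)$, where $\Y$ is the L\'evy process with $\E\e^{\i\xi\cdot\Y(t)}=\e^{-t\eta(\xi)}$. It satisfies $\Y(ct)=_{\rm d}c^q\Y(t)$.

\begin{rem}\label{exA}{\rm
By Taylor's formula, (A1) holds for every $p$ with finite variance whose support spans $\R^d$. If $\E Y_1=0$, take $B=I$ and all $q_j=1/2$. Otherwise take any invertible $B$ with first column $\E Y_1$, and $q=(1,1/2,\dots,1/2)$. Walks in the normal domain of attraction of a full strictly stable law are also covered. No aperiodicity is needed.

In (A3), $V^0$ and $V^\infty$ are exponents of centered stable laws, or zero. If $\sigma_W^2:=\E W^2<\infty$, then $\kappa=2$ and $V^0(\theta)=-\sigma_W^2\theta^2/2$. The choice $\alpha=2$, $V^\infty(\theta)=-\sigma^2\theta^2/2$ is admissible for every $W$. If $\sigma=0$, one may take any $\alpha\in(1,2)$ for which $y^\alpha\pi((y,\infty))$ and $y^\alpha\pi((-\infty,-y))$ have finite limits as $y\downarrow0$. Then $V^\infty\equiv0$ exactly when both limits vanish, for instance when $\int_{|y|\le1}|y|^\alpha\pi(\d y)<\infty$.}
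\end{rem}

Let $\Psi(r):=|r|^\kappa$ for $|r|\le1$ and $\Psi(r):=|r|^\alpha$ for $|r|\ge1$. Then
\begin{equation}\label{Psi}
c^2\Psi(r)\le\Psi(cr)\le c^{\alpha\wedge\kappa}\Psi(r),\qquad0<c\le1.
\end{equation}
Hence $\psi(r):=\Psi(r)/r$ increases on $(0,\infty)$, and $\sqrt\Psi$ is subadditive. By (A3),
\begin{equation}\label{Vdom}
|V(r)|\le C\Psi(r),\qquad\sigma^2r^2+\int\min(r^2y^2,|ry|)\,\pi(\d y)\le C\Psi(r).
\end{equation}
To get the second bound, average $-{\rm Re}\,V$ over $[0,r]$. This gives $\sigma^2r^2+\int\min(r^2y^2,1)\pi(\d y)\le C\Psi(r)$. Consequently $\int_{|ry|>1}|ry|\pi(\d y)\le C\sum_{j\ge0}2^j\Psi(2^{-j}r)\le C\Psi(r)$, by (\ref{Psi}).

For integrable innovations we take the stationary solution $\sum_sg(t-s,a_i)\varepsilon_i^{(N)}(s)$ of (\ref{AR}). The series converges because $\sum_tg(t,a)=1/(1-a)$. Put
\[
\beta_0:=(1-Q)(\alpha-1)\ \text{ if }Q\le1,\qquad\beta_0:=(1-Q)(\kappa-1)\ \text{ if }Q\ge1.
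\]

\begin{thm}\label{exist}
If $\beta>\beta_0$, the field (\ref{mix}) is well defined. It is the limit of $\X_N$ in finite-dimensional distributions whenever the innovations are integrable and their characteristic functions satisfy $N(\mathcal C_N-1)\to V$ and $N|\mathcal C_N-1|\le C\Psi$. If $V^\infty\not\equiv0$, the condition $\beta>\beta_0$ is necessary for (\ref{mix}) to exist.
\end{thm}

The proof rests on a lemma which is also the main tool of Sec.~3. Let $T={\rm diag}(T_1,\dots,T_d)$ with all $T_i\ge1$, and write $|T|:=\det T$. Let $f:\Z^d\to\R$ satisfy $|f|\le c_0\1_{T[-c_0,c_0]^d}$. Put
\[
h(s,a):=\sum_tf(t)g(t-s,a)=\sum_{k\ge0}a^k\E f(s+Y_k),\qquad h_j(s):=\sum_{2^j\le k+1<2^{j+1}}\E|f(s+Y_k)|.
\]
For $m\ge1$, $A>0$ and $j\ge0$ define
\[
v(m):=\det(T^2+B_mB_m^\top)^{1/2},\qquad b(m):=\frac{m|T|}{v(m)},\qquad F_j:=2^{-j(1+\beta)}v(2^j)\Psi\big(b(2^j)/A\big).
\]
Note that $v(m)\le v(m')\le(m'/m)^Cv(m)$ for $m\le m'$. Finally, let $\delta:=(1+\beta)/2$ and $\rho(y):=y^\delta\e^{-y/4}$.

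\begin{lem}\label{key}
With constants independent of $T,A,i,j$, and depending on $f$ only through $c_0$,
\begin{gather}
\sup_sh_j(s)\le Cb(2^j),\qquad\sum_s\Psi(h_j(s)/A)\le C2^{j(1+\beta)}F_j,\label{block}\\
\int_{2^{-i-1}<1-a\le2^{-i}}\sum_s\Psi(h(s,a)/A)\,\Phi(\d a)\le C\sum_{j\ge0}\rho(2^{j-i})F_j,\qquad i\ge0.\label{shell}
\end{gather}
\end{lem}

\noi{\it Proof.} For small $\xi\neq0$, apply (A1) with the $m$ for which $\sum_j|(B_m^\top\xi)_j|^{1/q_j}=1$. By compactness, there is $\xi_0>0$ such that
\[
|1-\hat p(\xi)|\ge c\sum_j|(B^\top\xi)_j|^{1/q_j},\qquad|\xi|\le\xi_0.
\]
Fix an integer $r_0\ge2d\max_jq_j$. For $m\ge2$, let $\zeta_m$ be independent of the walk and distributed as a sum of $r_0$ independent r.v.'s with law $m^{-1}(1-1/m)^k$, $k\ge0$. Since ${\rm Re}(1-\hat p)\ge0$,
\begin{equation}\label{four}
\big|\E\e^{\i\xi\cdot Y_{\zeta_m}}\big|=\big|1+(m-1)(1-\hat p(\xi))\big|^{-r_0}\le C(1+|B_m^\top\xi|)^{-2d},\qquad|\xi|\le\xi_0.
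\end{equation}
Take $m=2^{j+1}$. For the $k$ which enter $h_j$, we have $\P(\zeta_m=k)=\binom{k+r_0-1}{r_0-1}m^{-r_0}(1-1/m)^k\ge c/m$. Choose a Schwartz function $\omega\ge c_0\1_{[-c_0,c_0]^d}$ whose Fourier transform is supported in $\{|\xi|\le\xi_0\}$. Fourier inversion and (\ref{four}) give
\[
h_j(s)\le Cm\,\E\,\omega\big(T^{-1}(s+Y_{\zeta_m})\big)\le Cm|T|\int_{\R^d}\frac{\d\xi}{(1+|T\xi|^2+|B_m^\top\xi|^2)^d}=Cb(m).
\]
This is the first bound in (\ref{block}). The second follows from it, since $\sum_sh_j(s)\le C2^j|T|$ and $\psi$ is increasing.

Now let $2^{-i-1}<1-a\le2^{-i}$ and put $y_j:=2^{j-i}$. Then $|h|\le C\sum_j\e^{-y_j/2}h_j$. Use the subadditivity of $\sqrt\Psi$ and Minkowski's inequality, and then the Cauchy--Schwarz inequality with the summable weights $\rho(y_j)$:
\[
\sum_s\Psi(h/A)\le C\Big(\sum_j\e^{-y_j/4}\big(2^{j(1+\beta)}F_j\big)^{1/2}\Big)^2\le C\sum_jy_j^{-\delta}\e^{-y_j/4}2^{j(1+\beta)}F_j.
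\]
The range of $a$ has $\Phi$-measure at most $C2^{-i(1+\beta)}$, so (\ref{shell}) follows.\hfill$\Box$

\medskip\noi{\it Proof of Theorem \ref{exist}.} We use Rajput and Rosi\'nski (1989, Thm.~2.7, Prop.~2.6). A function $h(s,a)$ is integrable with respect to $\{M_s\}$ if and only if
\[
\sum_s\E\Big[\sigma^2h^2+\int\min(h^2y^2,1)\pi(\d y)+\Big|\int_{|hy|>1}hy\,\pi(\d y)\Big|\Big]<\infty,
\]
and then its integral has log-characteristic function $\sum_s\E V(\theta h(s,a))$.

Take $T=I$, $A=1$ and a finitely supported $f$. Then $v(m)\asymp m^Q$ and $F_j\asymp2^{j(\beta_0-\beta)}$. For $\beta>\beta_0$, (\ref{shell}) gives $\sum_s\E\Psi(h(s,a))<\infty$, and existence follows from (\ref{Vdom}).

The characteristic function of $\sum_tf(t)\X_N(t)$ at $1$ is $\big(\E\prod_s\mathcal C_N(h(s,a))\big)^N$. For each $a$, the quantity $N(\prod_s\mathcal C_N(h(s,a))-1)$ tends to $\sum_sV(h(s,a))$ and is bounded by $C\sum_s\Psi(h(s,a))$. Dominated convergence proves the second statement.

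If $V^\infty\not\equiv0$, then $\sigma^2r^2+\int\min(r^2y^2,1)\pi(\d y)\ge c\Psi(r)$. So existence requires $\sum_t\E\Psi(g(t,a))<\infty$. Let $m=1/(1-a)$. By (A1), at least half of the mass $m$ of $g(\cdot,a)$ lies on a set of at most $Cm^Q$ sites. Hence at least a quarter lies where $g\ge cm^{1-Q}$, and
\[
\sum_t\Psi(g(t,a))\ge cm\,\psi(m^{1-Q})=c(1-a)^{-1-\beta_0}.
\]
This is not $\Phi$-integrable when $\beta\le\beta_0$.\hfill$\Box$

\section{Convergence of the partial sums}

Fix $\gamma_1,\dots,\gamma_d>0$. From now on $T:={\rm diag}(\lambda^{\gamma_1},\dots,\lambda^{\gamma_d})$ with $\lambda\to\infty$, and $D:=\sum_i\gamma_i$. For sets $\mathcal I,\mathcal J\subset\{1,\dots,d\}$ of equal size, let $B_{\mathcal I\mathcal J}$ be the corresponding submatrix of $B$; the empty determinant equals $1$. For $x\ge0$ define
\begin{gather}
w(x):=\max\Big\{\sum_{i\notin\mathcal I}\gamma_i+x\sum_{j\in\mathcal J}q_j:\ \det B_{\mathcal I\mathcal J}\ne0\Big\},\qquad n(x):=w(x)-(1+\beta)x,\label{w}\\
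H(x):=D+x-w(x)+\chi(n(x)),\qquad\chi(n):=\begin{cases}n/\kappa,&n\ge0,\\ n/\alpha,&n\le0.\end{cases}\label{H}
\end{gather}
For $B=I$ we simply have $w(x)=\sum_i\max(\gamma_i,q_ix)$. In general $w$ is convex, $w=D$ near $0$, and $w(x)\ge Qx$, with equality for large $x$.

The $d\times d$ minors of the $d\times2d$ matrix $[T\ \,B_{\lambda^x}]$ equal $\pm\det B_{\mathcal I\mathcal J}$ times $\lambda$ to the powers listed in (\ref{w}). By the Cauchy--Binet formula,
\begin{equation}\label{vw}
v(\lambda^x)\asymp\lambda^{w(x)}\quad\text{uniformly in }x\ge0,\ \lambda\ge1.
\end{equation}
Informally, a unit jump with $1-a\approx\lambda^{-x}$ changes the partial sum by $\lambda^{D+x-w(x)}$, and the total intensity of such jumps is $\lambda^{n(x)}$.

For $x>0$, take the $d$ columns of $[T\ \,B_{\lambda^x}]$ which correspond to a maximizing pair in (\ref{w}). Multiply them by a constant to get a matrix $L$ with $|\det L|=\lambda^{w(x)}$. By Cramer's rule, each entry of $L^{-1}[T\ \,B_{\lambda^x}]$ is a constant times a nonpositive power of $\lambda$. Therefore
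\begin{equation}\label{UR}
L^{-1}T\to U_x,\qquad L^{-1}B_{\lambda^x}\to R_x,\qquad{\rm rank}\,[U_x\ R_x]=d.
\end{equation}
On an open interval where $w$ is affine, the maximizing pairs do not change, and we use the same one throughout. There $U_x,R_x$ are constant and (\ref{UR}) is locally uniform in $x$. For $B=I$ one may take $U_x={\rm diag}(\1(\gamma_i\ge q_ix))$ and $R_x={\rm diag}(\1(\gamma_i\le q_ix))$.

For bounded, compactly supported $\varphi:\R^d\to\R$ and $z>0$, let $G_x(\varphi;s,z)$ be the density in $s\in\R^d$ of the signed measure
\begin{equation}\label{G}
\int_0^\infty\e^{-zt}\,\d t\int_{\R^d}\varphi(u)\,\P\big(U_xu-R_x\Y(t)\in\d s\big)\,\d u.
\end{equation}
The density exists by Lemma \ref{local} below. Let $V_x$ be $V^0$, $V$ or $V^\infty$ according as $n(x)>0$, $n(x)=0$ or $n(x)<0$. Put
\begin{gather*}
I_x(\varphi;z):=\int_{\R^d}V_x(G_x(\varphi;s,z))\,\d s,\qquad J_x(\varphi):=\phi_1\int_0^\infty I_x(\varphi;z)z^\beta\,\d z\quad(x>0),\\
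J_0(\varphi):=\E(1-a)^{-\kappa}\int_{\R^d}V^0(\varphi(u))\,\d u.
\end{gather*}
When these integrals converge, $J_x$ is the log-characteristic functional of a random linear functional $Z_x(\varphi)$. For $x>0$, $Z_x(\varphi)$ is the integral of $G_x(\varphi;\cdot,\cdot)$ against an ID random measure with exponent $V_x$ and control measure $\phi_1z^\beta\d s\,\d z$. The field $Z_0$ is a $\kappa$-stable L\'evy sheet.

Assume $\beta>\beta_0$. By (\ref{H}), this is equivalent to $H$ having negative slope for large $x$. Let $H_*:=\max H$ and $\M:=\{x:H(x)=H_*\}$. The \emph{breakpoints} are $0$, the kinks of $w$, and the boundary points of $\{n=0\}$. A \emph{plateau} is an open interval $\Delta\subset\M$ between consecutive breakpoints. If $n\ge0$ on $\Delta$, its \emph{index} is $\kappa$ and $V_\Delta:=V^0$. If $n<0$ on $\Delta$, its index is $\alpha$ and $V_\Delta:=V^\infty$. We set
\[
I_\Delta(\varphi):=\int_{\R^d}V_\Delta(G_x(\varphi;s,1))\,\d s,\qquad x\in\Delta.
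\]

We say that weights $f=f_\lambda$ on $\Z^d$ \emph{approximate} $\varphi$ if the functions $\varphi_\lambda(u):=f(\lceil Tu\rceil)$ are uniformly bounded, are supported in a fixed cube, and tend to $\varphi$ in $L^1$. This covers partial sums over rectangles and their linear combinations.

\begin{thm}\label{sums}
Let $\beta>\beta_0$ and let $f_\lambda$ approximate $\varphi$. Then
\begin{equation}\label{conv}
A_\lambda^{-1}\sum_tf_\lambda(t)\X(t)\to_{\rm d}Z(\varphi),\qquad\log\E\e^{\i Z(\varphi)}=J(\varphi),
\end{equation}
with $A_\lambda$ and $J$ as follows. The integrals defining $J$ converge.

\medskip\noi(i) If there is no plateau, then $\M$ is finite, and
\[
A_\lambda=\lambda^{H_*},\qquad J=\sum_{x\in\M}J_x.
\]
(ii) Otherwise, let $\nu$ be the smallest index of a plateau. Then $Z$ is $\nu$-stable, and
\[
A_\lambda=\lambda^{H_*}(\log\lambda)^{1/\nu},\qquad J=\phi_1\sum_{\Delta\ {\rm of\ index}\ \nu}|\Delta|\,I_\Delta.
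\]
(iii) The fields
\[
S_\lambda(\tau):=A_\lambda^{-1}\int_{T[0,\tau]}\X(\lceil u\rceil)\,\d u,\qquad\tau\in[0,1]^d,
\]
converge weakly in $C([0,1]^d)$ if and only if $\tau\mapsto Z(\1_{[0,\tau]})$ has a continuous version. This is the case if $Z$ is Gaussian, and also if $\M=\{x\}$ with $w(x)=Qx$.
\end{thm}

The ordinary partial sums equal $A_\lambda S_\lambda(T^{-1}[T\tau])$, so (iii) gives their convergence in the Skorohod space as well. The limit $Z$ is nontrivial unless $V^\infty\equiv0$ and all terms of $J$ come from the region $n<0$. In that case the theorem gives only an upper bound on the growth, and a smaller $\alpha$ should be used if one is admissible.

\begin{rem}\label{index}{\rm
In (i), $Z_x$ is $\kappa$-stable if $n(x)>0$ and $\alpha$-stable if $n(x)<0$. Suppose that $n(x)=0$ and that $w$ is affine near $x$ with slope $w'$. Then $Z_x$ is stable with index
\[
1+\beta/(1-w').
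\]
To see this, note that $w'\le Q\le1+\beta$ because $n(x)=0$. Since $H$ increases to the left of $x$, we get $w'<1$. Replacing $\lambda^x$ by $\lambda^x/z$ changes $L$ to $LD_z^{-1}$, where $D_z$ is diagonal and $\det D_z=z^{w'}$. As (\ref{UR}) is locally uniform, $D_zU_x=U_x$ and $D_zR_xz^{-q}=R_x$. Hence $G_x(\varphi;s,z)=z^{w'-1}G_x(\varphi;D_zs,1)$, and
\[
J_x(\varphi)=\phi_1\int_0^\infty\!\!\int V\big(z^{w'-1}G_x(\varphi;s,1)\big)z^{\beta-w'}\,\d s\,\d z.
\]
This is positively homogeneous in $\varphi$ of the stated degree.

Note also that $n(x)\ge(Q-1-\beta)x$ and $n(0)>0$. So if $Q>1+\beta$, then $n>0$ everywhere and every limit is $\kappa$-stable. This proves statement (c) of the introduction.}
\end{rem}

\begin{cor}\label{bal}
Let $\E W^2<\infty$, $\beta>\beta_0$, $B=I$ and $\gamma_i=q_i$ for all $i$. Then (\ref{conv}) holds as in the table, where $\beta<1$ in the last five rows.
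\begin{center}\rm\small
\begin{tabular}{lll}
Range&$A_\lambda$&Limit\\\hline
$\beta>1$&$\lambda^{Q/2}$&Brownian sheet, variance $\sigma_W^2\E(1-a)^{-2}$\\
$\beta=1$&$(\lambda^Q\log\lambda)^{1/2}$&Brownian sheet, variance $\phi_1\{\sigma_W^2(1\wedge\frac Q2)+\sigma^2(1-\frac Q2)_+\}$\\
$Q>1+\beta$&$\lambda^{(Q+1-\beta)/2}$&$Z_1$ with exponent $V^0$ (Gaussian)\\
$Q=1+\beta$&$\lambda$&$Z_1$ with exponent $V$\\
$Q<1+\beta<\alpha$&$\lambda^{1-(1+\beta-Q)/\alpha}$&$Z_1$ with exponent $V^\infty$ ($\alpha$-stable)\\
$Q<1+\beta=\alpha$&$(\lambda^Q\log\lambda)^{1/\alpha}$&$\alpha$-stable L\'evy sheet\\
$Q\vee\alpha<1+\beta$&$\lambda^{Q/(1+\beta)}$&$(1+\beta)$-stable L\'evy sheet
\end{tabular}
\end{center}
In the first five rows the convergence holds in $C([0,1]^d)$.
\end{cor}

\noi{\it Proof.} Here $w(x)=Q\max(1,x)$, and $H$ decreases on $[1,\infty)$. On $(0,1)$ its slope is $(1-\beta)/2$ for $x<Q/(1+\beta)$, and $1-(1+\beta)/\alpha$ for $x>Q/(1+\beta)$. On the same interval $G_x(\varphi;s,z)=\varphi(s)/z$. Now apply Theorem \ref{sums} and Remark \ref{index}.\hfill$\Box$

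\medskip
In the fourth row the limit has finite variance, since the integral $J_1$ also converges for Gaussian $W$. Its L\'evy measure is nonzero if $\pi\ne0$, so it is then not stable. This is statement (b) of the introduction.

\begin{rem}{\rm
For the AR(1) model, $Q=1$, $\Y(t)=t$ and $G_1(\1_{[0,\tau]};s,z)=z^{-1}(\e^{-z(-s)_+}-\e^{-z(\tau-s)_+})$. The fifth, seventh and first rows of the table are then parts (i)--(ii), (iii) and (iv) of Theorem~3.1 in Philippe et al.~(2014). (The constant $\sigma^2_\Phi$ in the arXiv version of that paper has a superfluous factor $2$.)

That theorem also allows $a\in(-1,0)$, under the condition $\E(1-|a|)^{-1}<\infty$. The part $\X_-$ of $\X$ coming from $a<0$ is independent of the rest. It satisfies
\[
\sum_{t=1}^k\X_-(t)=\sum_{s=1}^k\int_{a<0}\frac{M_s(\d a)}{1-a}+\mathfrak Y(0)-\mathfrak Y(k),\qquad\mathfrak Y(t):=\sum_{s\le t}\int_{a<0}\frac{a^{t-s+1}}{1-a}M_s(\d a).
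\]
The process $\mathfrak Y$ is stationary with finite variance, so $\max_{t\le k}|\mathfrak Y(t)|=o_p(k^{1/2})$. By Donsker's theorem, $\X_-$ adds its share of the variance in the first row and is uniformly negligible in the others. Our proofs do not use that $\Phi([0,1))=1$, so this case is covered too.}
\end{rem}

\begin{rem}{\rm
Take the simple random walk on $\Z^2$, a centered Gamma $W$, and $0<\beta<1/2$. Let the sides be $\lambda$ and $\lambda^\gamma$, with $\gamma\ge1$. Choose $\alpha\in(1,1+\beta)$. Then $\M$ consists of the unique zero of
\[
n(x)=\max(1,x/2)+\max(\gamma,x/2)-(1+\beta)x.
\]
For $\gamma<1+2\beta$ the limit is a $(1+\beta)$-stable L\'evy sheet, and $H_*=(1+\gamma)/(1+\beta)$. For $\gamma>1+2\beta$ it is $(1+2\beta)$-stable, and $H_*=1+\gamma/(1+2\beta)$. At $\gamma=1+2\beta$ it is the field $Z_2$ driven by $W$ itself. By symmetry, there are two scaling transitions, at $\gamma=(1+2\beta)^{\pm1}$. There is none at $\gamma=1$, the transition point found for stable $W$ by Puplinskait\.e and Surgailis (2016).}
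\end{rem}

We turn to the proof of Theorem \ref{sums}. Write $A=A_\lambda$, use the notation of Lemma \ref{key} with $f=f_\lambda$, and set
\[
\Theta_\lambda(a):=\sum_sV(h(s,a)/A).
\]
The log-characteristic function of the left side of (\ref{conv}) at $1$ is $\int\Theta_\lambda\,\d\Phi$. Since $\varphi$ may be multiplied by a constant, it suffices to show that this tends to $J(\varphi)$.

\begin{lem}\label{local}
Let $m=\lambda^{x_\lambda}$, where either $x_\lambda=x>0$, or $x_\lambda\to x$ and $w$ is affine near $x>0$. Let $L$ be the matrix in (\ref{UR}) for $x_\lambda$, and let $a=1-z_\lambda/m$ with $z_\lambda\to z>0$.

\smallskip\noi(a) The measure (\ref{G}) has a density, and
\[
G_\lambda(s):=\frac{|\det L|}{m|T|}\,h(\lceil Ls\rceil,a)\to G_x(\varphi;s,z)\quad\text{in }L^1(\R^d).
\]
(b) Put $r:=m|T|/(A|\det L|)$ and $\Omega:=m^{-1-\beta}|\det L|\Psi(r)$. Suppose that $V(r\,\cdot)/\Psi(r)\to\tilde V$ locally uniformly, and that
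\begin{equation}\label{hyp}
F_j\le C\Omega\,(m/2^j)^\delta\quad\text{whenever }2^j\le m.
\end{equation}
Then $\Theta_\lambda(a)/(m^{1+\beta}\Omega)\to\int\tilde V(G_x(\varphi;s,z))\,\d s$.
\end{lem}

\noi{\it Proof.} (a) Let $\zeta$ be independent of the walk, with $\P(\zeta=k)=(1-a)a^k$. Then $z_\lambda G_\lambda$ is the density of
\begin{equation}\label{meas}
\int\varphi_\lambda(u)\,\P\big(L^{-1}Tu-L^{-1}Y_\zeta\in\d s\big)\,\d u.
\end{equation}
By (A1) and (\ref{UR}), these measures converge weakly to $z$ times (\ref{G}). It remains to show that $G_\lambda$ is Cauchy in $L^1$.

Fix $\epsilon>0$. In (\ref{meas}), replace $\varphi_\lambda$ by a function $\omega$ with $\hat\omega\in C_c^\infty$ and $\|\omega-\varphi\|_1<\epsilon$. Also replace $\zeta$ by $\zeta+\zeta_{\epsilon m}$, where $\zeta_{\epsilon m}$ is as in (\ref{four}) and independent of $\zeta$. The total variation distance between the laws of these two times is at most $(1-a)\E\zeta_{\epsilon m}\le C\epsilon$. So the new density $\tilde G_\lambda$ is within $C\epsilon$ of $z_\lambda G_\lambda$ in $L^1$, for large $\lambda$.

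The Fourier transform of $\tilde G_\lambda$ converges pointwise, by (A1) and (\ref{UR}). It contains the factor $\hat\omega(TL^{-\top}\xi)$, on whose support $|L^{-\top}\xi|\le\xi_0$ for large $\lambda$. By (\ref{four}) and the rank condition in (\ref{UR}), it is therefore bounded by
\[
C_\epsilon\big(1+|TL^{-\top}\xi|^2+|B_m^\top L^{-\top}\xi|^2\big)^{-d}\le C_\epsilon(1+|\xi|^2)^{-d}.
\]
Thus $\tilde G_\lambda$ converges uniformly. The measures $|\tilde G_\lambda(s)|\d s$ are tight, being dominated by the weakly convergent measures built from $|\omega|$. So $\tilde G_\lambda$ converges in $L^1$. As $\epsilon$ is arbitrary, (a) follows.

(b) We have
\[
\frac{\Theta_\lambda(a)}{m^{1+\beta}\Omega}=\int\frac{V(rG_\lambda(s))}{\Psi(r)}\,\d s,
\]
and by (a) the integrand converges in measure to $\tilde V(G_x)$. Split $G_\lambda=G'+G''$, where $G'$ collects the steps $k$ in the blocks $j$ with $2^j\le\epsilon m$. By (\ref{block}), (\ref{hyp}) and Minkowski's inequality,
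\[
\int\frac{\Psi(rG')}{\Psi(r)}\,\d s\le\frac C{m^{1+\beta}\Omega}\Big(\sum_{2^j\le\epsilon m}\big(2^{j(1+\beta)}F_j\big)^{1/2}\Big)^2\le C\epsilon^\delta.
\]
By (\ref{block}) and (\ref{vw}),
\[
|G''|\le\frac C{b(m)}\sum_{2^j>\epsilon m}\e^{-2^jz_\lambda/m}b(2^j)\le C_\epsilon.
\]
Hence (\ref{Psi}) gives $\Psi(rG'')/\Psi(r)\le C_\epsilon|G''|\le C_\epsilon\bar G_\lambda$, where $\bar G_\lambda$ is built from $|f_\lambda|$ and converges in $L^1$ by (a).

So, by (\ref{Vdom}), the integrand is dominated by a function with integral $O(\epsilon^\delta)$ plus an $L^1$-convergent family. Vitali's theorem completes the proof.\hfill$\Box$

\medskip\noi{\it Proof of Theorem \ref{sums}.} Put $\ell:=\log_2\lambda$ and $x_j:=j/\ell$. By (\ref{vw}),
\begin{equation}\label{Fj}
F_j\asymp\lambda^{n(x_j)}\,\Psi\big(\lambda^{H(x_j)-\chi(n(x_j))}/A\big).
\end{equation}
The definition of $\chi$ gives $\lambda^n\Psi(\lambda^{-\chi(n)})=1$ for all real $n$. The function $H$ has finitely many affine pieces and tends to $-\infty$, so $H(x)\le H_*-c\,{\rm dist}(x,\M)$. Since $A\ge\lambda^{H_*}$, (\ref{Psi}) yields
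\begin{equation}\label{decay}
F_j\le C\lambda^{H(x_j)}/A\le C(\lambda^{H_*}/A)\,2^{-c\,{\rm dist}(j,\,\ell\M)}.
\end{equation}

\smallskip\noi Proof of (i). For $x\in\M$ and $K>0$, call $\{a:2^{-K}\le\lambda^x(1-a)\le2^K\}$ the \emph{window} at $x$. The windows are disjoint for large $\lambda$. By (\ref{Vdom}), (\ref{shell}) and (\ref{decay}), the integral $\int|\Theta_\lambda|\d\Phi$ is bounded. Its part outside the windows tends to $0$ as $K\to\infty$, uniformly in $\lambda$.

Let $x\in\M$, $x>0$, and take $m=\lambda^x$ in Lemma \ref{local}. Then $r=\lambda^{-\chi(n(x))}$ and $\Omega=1$. Moreover $\tilde V=V_x$ by (A3), and (\ref{hyp}) follows from (\ref{decay}). Since $z_\lambda\to z$ is arbitrary in the lemma,
\begin{equation}\label{win}
m^{-1-\beta}\Theta_\lambda(1-z/m)\to I_x(\varphi;z)\quad\text{locally uniformly in }z>0,
\end{equation}
and the limit is continuous in $z$. By (A2), $m^{1+\beta}\P(m(1-a)\in\d z)\to\phi_1z^\beta\d z$ vaguely on $(0,\infty)$. So the integral of $\Theta_\lambda$ over the window tends to $\phi_1\int_{2^{-K}}^{2^K}I_x(\varphi;z)z^\beta\d z$. The same holds for absolute values, which shows that $J_x$ converges absolutely.

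If $0\in\M$, then $A=|T|^{1/\kappa}$. Also $\kappa<1+\beta$, since $H$ decreases near $0$; thus $\E(1-a)^{-\kappa}<\infty$. For $a\le1-2^{-K}$, the functions
\[
h(\lceil Ts\rceil,a)=\sum_ka^k\E\varphi_\lambda(s+T^{-1}Y_k)
\]
are uniformly bounded in $L^1\cap L^\infty$ and tend to $\varphi/(1-a)$ in $L^1$. Hence
\[
\Theta_\lambda(a)=\int|T|\,V\big(|T|^{-1/\kappa}h(\lceil Ts\rceil,a)\big)\,\d s\to(1-a)^{-\kappa}\int V^0(\varphi(s))\,\d s,
\]
boundedly on the window. Letting $K\to\infty$ proves (i).

\medskip\noi Proof of (ii). Now $\lambda^{H_*}/A=(\log\lambda)^{-1/\nu}$. By (\ref{decay}), the $F_j$ with $x_j$ outside the plateaux have sum $o(1)$.

Let $x_j$ lie in a plateau of index $\nu'\ge\nu$. Then (\ref{Fj}) gives $F_j\asymp(\log\lambda)^{-\nu'/\nu}$, except when $n(x_j)<0$ and $\lambda^{-n(x_j)/\alpha}<(\log\lambda)^{1/\nu}$. As $n$ is affine on the plateau, there are only $O(\log\log\lambda)$ exceptional $j$. By (\ref{decay}) they contribute $o(1)$.

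Let $\mathcal U_\epsilon$ be the union of the plateaux of index $\nu$, each shortened by $\epsilon$ at both ends. We have shown that
\[
\sum_jF_j\le C,\qquad\sum_{x_j\notin\mathcal U_{2\epsilon}}F_j\le C\epsilon+o(1).
\]
Write $1-a=\lambda^{-x(a)}$. By (\ref{shell}), the integral of $|\Theta_\lambda|$ over $\{x(a)\notin\mathcal U_\epsilon\}$ is at most $C\epsilon+o(1)$.

Now let $x(a)\to x\in\Delta$, where $\Delta$ has index $\nu$. Apply Lemma \ref{local} with $m=1/(1-a)$ and $z_\lambda=1$. Here $r=\lambda^{-\chi(n(x(a)))}(\log\lambda)^{-1/\nu}$. This tends to $0$ if $n\ge0$ on $\Delta$, and to $\infty$ if $n<0$ on $\Delta$. Hence $\tilde V=V_\Delta$, and $\Omega=1/\log\lambda$ for large $\lambda$.

Condition (\ref{hyp}) holds for $x_j$ in a fixed small neighborhood of $x$, because $F_j\asymp1/\log\lambda$ there. For smaller $x_j$ it holds because $F_j\le C$ and $m/2^j\ge\lambda^c$. Consequently
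\begin{equation}\label{plat}
(\log\lambda)(1-a)^{1+\beta}\Theta_\lambda(a)\to I_\Delta(\varphi)\quad\text{uniformly in }x(a)\in\Delta\cap\mathcal U_\epsilon.
\end{equation}
By (A2) and integration by parts, for $0<x'<x''$,
\[
\int_{x'<x(a)<x''}(1-a)^{-1-\beta}\Phi(\d a)\sim\phi_1(x''-x')\log\lambda.
\]
Letting $\epsilon\to0$ proves (ii).

\medskip\noi Proof of (iii). Necessity is clear, and the finite-dimensional distributions converge by (i)--(ii). We prove tightness. Regard $S_\lambda$ as a signed measure on $[0,1]^d$. Then $S_\lambda(\B)$ is the stochastic integral of $h_\B/A$, where $h_\B(s,a):=\int_{T\B}g(\lceil u\rceil-s,a)\,\d u$. Write $h:=h_{[0,1]^d}$. We claim that
\begin{equation}\label{dens}
\sum_s\E\big[(h_\B(s,a)/A)\,\psi(h(s,a)/A)\big]\le C|\B|.
\end{equation}
Let $\mathcal K:=\Z^d\cap\prod_i[1,\lceil\lambda^{\gamma_i}\rceil]$ and $h^*(s,a):=\sum_{t\in T[-3,3]^d}g(t-s,a)$. For $t,t'\in\mathcal K$ we have $h(s+t-t',a)\le h^*(s,a)$. Therefore
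\[
\sum_sg(t-s,a)\psi(h(s,a)/A)\le\sum_sg(t'-s,a)\psi(h^*(s,a)/A).
\]
Average over $t'\in\mathcal K$ and take expectations. The right side is then at most $A|T|^{-1}\sum_s\E\Psi(h^*/A)$. This is at most $CA/|T|$, by (\ref{shell}) and $\sum_jF_j\le C$. Integrating over $t=\lceil u\rceil$, $u\in T\B$, gives (\ref{dens}).

Decompose $\{M_s\}$ into its Gaussian part and a compensated Poisson part. The latter has atoms $e=(s,a,y)$ with intensity $\Lambda$, the product of counting measure, $\Phi$ and $\pi$. By (\ref{Vdom}) and (\ref{dens}), the Gaussian part of $S_\lambda(\B)$ has variance at most $C|\B|$. It is therefore tight, by Kolmogorov's criterion.

An atom $e$ contributes the measure $\m_e(\B):=yh_\B(s,a)/A$, which has constant sign. Let $\|\m_e\|$ be its total variation. Again by (\ref{Vdom}) and (\ref{dens}),
\begin{equation}\label{atoms}
\int|\m_e(\B)|\min(\|\m_e\|,1)\,\Lambda(\d e)\le C|\B|.
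\end{equation}
For an integer $l$, consider the $dl$ slabs $\B_{ik}:=\{\tau\in[0,1]^d:k-1<l\tau_i\le k\}$. For a signed measure $S$ put
\[
\osc_l(S):=\max_{i,k}\sup_\tau|S(\B_{ik}\cap[0,\tau])|.
\]
The modulus of continuity of $\tau\mapsto S([0,\tau])$ at distance $1/l$ is at most $3d\,\osc_l(S)$. Fix $\epsilon\in(0,1)$. Split the Poisson part of $S_\lambda$ as $S'+S''$, according as $\|\m_e\|\le\epsilon$ or $\|\m_e\|>\epsilon$.

To bound $S'$, move the whole mass of each $\m_e$ to a random point with law $|\m_e|/\|\m_e\|$, independently for different atoms. Call the resulting compensated sum $\tilde S$. Then $S'(\B)$ is the conditional expectation of $\tilde S(\B)$ given the atoms, and $\tilde S$ is centered and independent on disjoint sets. By (\ref{atoms}), $\tilde S(\B)$ has variance at most $C|\B|$ and fourth cumulant at most $C\epsilon^2|\B|$.

For such a field, the inequality of Cairoli (1970) gives $\E\max_\tau\tilde S(\B\cap[0,\tau])^4\le(4/3)^{4d}\E\tilde S(\B)^4$, the maximum being over any finite grid. By conditional Jensen's inequality and the continuity of $S'$,
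\begin{equation}\label{small}
\E\,\osc_l(S')^4\le Cl\,(l^{-2}+\epsilon^2l^{-1})=C(l^{-1}+\epsilon^2).
\end{equation}

By (\ref{atoms}), the expected number of atoms in $S''$ is at most $C/\epsilon^2$, and the compensator of $S''$ has $\osc_l\le C/(\epsilon l)$. So, for any $K,\epsilon'>0$,
\begin{equation}\label{large}
\P\Big(\osc_l(S'')>K\epsilon'+\frac C{\epsilon l}\Big)\le\frac C{\epsilon^2K}+\Lambda\Big(\max_{i,k}|\m_e(\B_{ik})|>\epsilon'\Big).
\end{equation}
Let $\Pi_l$ be the L\'evy measure of the vector $\mathbf Z_l:=(Z(\1_{\B_{ik}}))_{i,k}$. When ID laws converge weakly, their L\'evy measures converge on bounded continuous functions vanishing near $0$ (Sato, 1999, Thm.~8.7). Hence the upper limit in $\lambda$ of the last term of (\ref{large}) is at most $\Pi_l(\|\cdot\|_\infty>\epsilon'/2)$. In (\ref{small})--(\ref{large}) choose $\epsilon$, $K$, $\epsilon'$ and $l$ in this order. We see that tightness follows from
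\begin{equation}\label{Pi}
\lim_{l\to\infty}\Pi_l(\|\cdot\|_\infty>\epsilon')=0\quad\text{for all }\epsilon'>0.
\end{equation}
It remains to verify (\ref{Pi}) in each of the three situations in (iii). For Gaussian $Z$ it is trivial.

Suppose that $Z$ has a continuous version. Then $\|\mathbf Z_l\|_\infty\to0$ in probability. Independent symmetric vectors satisfy $\P(\max_k\|\xi_k\|>t)\le2\P(\|\sum_k\xi_k\|>t)$ (Ledoux and Talagrand, 1991, Prop.~2.3). Let $\mathbf Z_l'$ be an independent copy of $\mathbf Z_l$. Apply the inequality to the jumps of $\mathbf Z_l-\mathbf Z_l'$ of norm greater than $\epsilon'$ together with the remainder, conditionally on the number of these jumps. This gives
\[
1-\exp\{-2\Pi_l(\|\cdot\|_\infty>\epsilon')\}\le2\P(\|\mathbf Z_l-\mathbf Z_l'\|_\infty>\epsilon')\to0,
\]
which is (\ref{Pi}).

Finally, let $\M=\{x\}$ with $w(x)=Qx$. We may take $L$ proportional to $B_{\lambda^x}$, so that $R_x$ is invertible. For large $x'$ we have $U_{x'}=0$, and $R_{x'}$ is invertible. Lemma \ref{local}(a) at $x'$ then shows that $\int_0^\infty\e^{-zt}\P(R_x\Y(t)\in\cdot)\,\d t$ has a density $\mathfrak g_z$. Thus
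\[
G_x(\1_\B;s,z)=\int_\B\mathfrak g_z(U_xu-s)\,\d u,
\]
which for a.e. $(s,z)$ is a finite absolutely continuous measure in $\B$. Let $\pi_x$ be the L\'evy measure of $V_x$. Then $\Pi_l(\|\cdot\|_\infty>\epsilon')$ is the measure of the set
\[
\{(s,z,y):|y|\max_{i,k}G_x(\1_{\B_{ik}};s,z)>\epsilon'\}
\]
under $\phi_1z^\beta\d s\,\d z\,\pi_x(\d y)$. The indicators of these sets tend to $0$ a.e. The sets lie in $\{|y|G_x(\1_{[0,1]^d};s,z)>\epsilon'\}$, which has finite measure. Dominated convergence gives (\ref{Pi}). Theorem \ref{sums} is proved.\hfill$\Box$

\section{Joint aggregation}

In this section the innovations in (\ref{AR}) have characteristic function $\e^{V/N}$, so that any $N$ of them sum to a copy of $W$. The Gamma and Gaussian arrays simulated in Philippe et al.~(2014) are of this form. Let
\[
N=N_\lambda\sim\mu\lambda^{(1+\beta)\bar x},\qquad\mu,\bar x\in(0,\infty).
\]
Define $H_*$, $\M$ and the plateaux for the restriction of $H$ to $[0,\bar x]$, counting $\bar x$ as a breakpoint.

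\begin{thm}\label{joint}
For every $\beta>-1$, parts (i) and (ii) of Theorem \ref{sums} hold with $\X_{N_\lambda}$ in place of $\X$, with one change. If $\bar x\in\M$ in (i), then $J_{\bar x}(\varphi)$ is replaced by
\begin{equation}\label{inter}
\mu\phi_1\int_0^\infty\big(\e^{I_{\bar x}(\varphi;z)/\mu}-1\big)z^\beta\,\d z.
\end{equation}
\end{thm}

\begin{rem}{\rm
Suppose that $\beta>\beta_0$ and that $H$ has a single maximum point $x$ on $[0,\infty)$. If $\bar x>x$, then $\X_N$ and $\X$ have the same limit. If $\bar x<x$, the normalization for $\X_N$ is a strictly smaller power of $\lambda$. So the critical number of aggregated fields is $\lambda^{(1+\beta)x}$.

For the AR(1) model this is $\lambda^{1+\beta}$ in parts (i)--(ii) of Theorem~3.1 of Philippe et al.~(2014). It agrees with the threshold of Pilipauskait\.e and Surgailis (2014) for Gaussian noise. In part (iii) it is only $\lambda$.}
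\end{rem}

\noi{\it Proof.} The characteristic function of the normalized sum at $1$ is
\[
\Big(1+\frac1N\int\tilde\Theta_\lambda\,\d\Phi\Big)^N,\qquad\tilde\Theta_\lambda:=N\big(\e^{\Theta_\lambda/N}-1\big).
\]
So we need the limit of $\int\tilde\Theta_\lambda\,\d\Phi$. Since ${\rm Re}\,\Theta_\lambda\le0$,
\begin{equation}\label{tilde}
|\tilde\Theta_\lambda|\le\min(|\Theta_\lambda|,2N),\qquad|\tilde\Theta_\lambda-\Theta_\lambda|\le|\Theta_\lambda|^2/N.
\end{equation}
By (A2), the set $\{1-a<2^{-K}\lambda^{-\bar x}\}$ contributes at most $C2^{-K(1+\beta)}$.

Put $\bar\jmath:=[\bar x\ell]$. For the other values of $a$ we use (\ref{shell}) with $i\le\bar\jmath+K+1$. The terms with $j\le\bar\jmath$ obey all the bounds from the proof of Theorem \ref{sums}. Consecutive $F_j$ have bounded ratios, so $F_j\le2^{C_1(j-\bar\jmath)}F_{\bar\jmath}$ for $j>\bar\jmath$, with some $C_1>0$. Hence
\[
\sum_{j>\bar\jmath}\rho(2^{j-i})F_j\le C2^{C_1(i-\bar\jmath)}F_{\bar\jmath}.
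\]
In case (ii), and in case (i) with $\bar x\notin\M$, we have $F_{\bar\jmath}\to0$. These additional terms then have sum $o(1)$ for each fixed $K$. In case (i) with $\bar x\in\M$, their sum over the $i$ below the window at $\bar x$ is $O(2^{-C_1K})$. As before, only the windows, or the set $\{x(a)\in\mathcal U_\epsilon\}$, remain.

Condition (\ref{hyp}) involves only $j\le\bar\jmath$, so (\ref{win}), (\ref{plat}) and the computation at $x=0$ are still valid. On the windows at $x<\bar x$, and on $\{x(a)\in\mathcal U_\epsilon\}$, they give
\[
|\Theta_\lambda(a)|\le C(1-a)^{-1-\beta}=o(N)
\]
uniformly. By (\ref{tilde}), $\tilde\Theta_\lambda$ may be replaced there by $\Theta_\lambda$. On the window at $\bar x$, with $m=\lambda^{\bar x}$, (\ref{win}) gives
\[
m^{-1-\beta}\tilde\Theta_\lambda(1-z/m)\to\mu\big(\e^{I_{\bar x}(\varphi;z)/\mu}-1\big)
\]
uniformly. Integrating, and letting $K\to\infty$ and $\epsilon\to0$, we obtain the stated limits, including (\ref{inter}).\hfill$\Box$

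\section*{References}
\small
\begin{description}\itemsep-.04cm
\item{\sc Bierm\'e, H., Durieu, O. and Wang, Y.} (2017). Invariance principles for operator-scaling Gaussian random fields. {\em Ann. Appl. Probab.} {\bf27}, 1190--1234.
\item{\sc Cairoli, R.} (1970). Une in\'egalit\'e pour martingales \`a indices multiples et ses applications. {\em S\'eminaire de Probabilit\'es IV}, Lecture Notes in Math. {\bf124}, 1--27.
\item{\sc Donhauzer, I., Leonenko, N. and Olenko, A.} (2025). Construction and limit theorems for supCAR fields. arXiv:2505.21195.
\item{\sc Esseen, C.-G.} (1968). On the concentration function of a sum of independent random variables. {\em Z. Wahrsch. verw. Geb.} {\bf9}, 290--308.
\item{\sc Grahovac, D., Leonenko, N.N. and Taqqu, M.S.} (2019). Limit theorems, scaling of moments and intermittency for integrated finite variance supOU processes. {\em Stoch. Proc. Appl.} {\bf129}, 5113--5150.
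\item{\sc Grahovac, D., Leonenko, N.N. and Taqqu, M.S.} (2020). The multifaceted behavior of integrated supOU processes: the infinite variance case. {\em J. Theoret. Probab.} {\bf33}, 1801--1831.
\item{\sc Grahovac, D. and Miki\'c, M.} (2026). Limit theorems for integrated mixed moving average processes. arXiv:2612.07117.
\item{\sc Granger, C.W.J.} (1980). Long memory relationships and the aggregation of dynamic models. {\em J. Econometrics} {\bf14}, 227--238.
\item{\sc Kaj, I., Leskel\"a, L., Norros, I. and Schmidt, V.} (2007). Scaling limits for random fields with long-range dependence. {\em Ann. Probab.} {\bf35}, 528--550.
\item{\sc Lavancier, F.} (2011). Aggregation of isotropic autoregressive fields. {\em J. Statist. Plan. Inf.} {\bf141}, 3862--3866.
\item{\sc Ledoux, M. and Talagrand, M.} (1991). {\em Probability in Banach Spaces.} Springer, Berlin.
\item{\sc Philippe, A., Puplinskait\.e, D. and Surgailis, D.} (2014). Contemporaneous aggregation of triangular array of random-coefficient AR(1) processes. {\em J. Time Ser. Anal.} {\bf35}, 16--39. arXiv:1302.4815.
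\item{\sc Pilipauskait\.e, V., Skorniakov, V. and Surgailis, D.} (2020). Joint temporal and contemporaneous aggregation of random-coefficient AR(1) processes with infinite variance. {\em Adv. Appl. Probab.} {\bf52}, 237--265.
\item{\sc Pilipauskait\.e, V. and Surgailis, D.} (2014). Joint temporal and contemporaneous aggregation of random-coefficient AR(1) processes. {\em Stoch. Proc. Appl.} {\bf124}, 1011--1035.
\item{\sc Pilipauskait\.e, V. and Surgailis, D.} (2016). Anisotropic scaling of the random grain model with application to network traffic. {\em J. Appl. Probab.} {\bf53}, 857--879.
\item{\sc Pilipauskait\.e, V. and Surgailis, D.} (2021). Scaling limits of linear random fields on $\Z^2$ with general dependence axis. arXiv:2002.11453.
\item{\sc Puplinskait\.e, D. and Surgailis, D.} (2016). Aggregation of autoregressive random fields and anisotropic long-range dependence. {\em Bernoulli} {\bf22}, 2401--2441.
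\item{\sc Rajput, B.S. and Rosi\'nski, J.} (1989). Spectral representations of infinitely divisible processes. {\em Probab. Th. Rel. Fields} {\bf82}, 451--487.
\item{\sc Robinson, P.} (1978). Statistical inference for a random coefficient autoregressive model. {\em Scand. J. Statist.} {\bf5}, 163--168.
\item{\sc Sato, K.-I.} (1999). {\em L\'evy Processes and Infinitely Divisible Distributions.} Cambridge Univ. Press.
\item{\sc Stone, C.} (1967). On local and ratio limit theorems. {\em Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, vol.~2, part~2, 217--224.
\item{\sc Surgailis, D.} (2019). Anisotropic scaling limits of long-range dependent linear random fields on $\Z^3$. arXiv:1805.03570.
\end{description}

\end{document}
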